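\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\br}{\operatorname{br}}
\newcommand{\dn}{{\downarrow}\,}
\newcommand{\up}{{\uparrow}\,}
\newcommand{\op}{\mathrm{op}}
\newcommand{\V}{\mathbf V}
\newcommand{\W}{\mathbf W}
\newcommand{\two}{\mathbf 2}
\newcommand{\R}{\mathbb R}

\title{Simplicial complexes that detect lattice identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergman showed that the order complex of a finite lattice $L$ is a topological lattice satisfying the same identities as $L$. We enlarge it, without changing these identities, to a finite complex on which every modular topological lattice structure contains $L$ or its dual. This complex therefore admits a given variety of modular lattices exactly when that variety contains $L$ or its dual. If compact connected Hausdorff spaces are allowed in place of finite complexes, we obtain the same result for all varieties.

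In particular, there are finite complexes with a lattice structure but no modular one, which answers a question of Walter Taylor. The least dimension of such a complex is three, and Bergman's candidates are all examples. We also show that a modular topological lattice on a compact connected manifold is distributive.
\end{abstract}

\maketitle

\section{Lattice identities as properties of a space}\label{S.intro}

An identity that fails in a topological lattice may hold for some other lattice structure on the same space. We first recall what is known about spaces where this cannot happen, and then describe the ones constructed here.

\subsection{The problem}
Let us say that a space \emph{admits} a variety $\W$ of lattices if it has continuous operations making it a member of $\W$. It then also admits the dual variety $\W^\op$. Taylor \cite{WT} asked whether a space, and in particular a finite simplicial complex, can have a modular lattice structure but no distributive one, and whether it can have a lattice structure but no modular one.

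For a finite lattice $L$, Bergman \cite[Theorem~1]{GB} realized the order complex $\Delta(L)$ as the polyhedron of all $f\colon L\to[0,1]$ with $f(0)=1$ and $f(x\vee y)=\min(f(x),f(y))$. He showed that under the coordinatewise order it is a topological lattice and a subdirect power of $L$, whose vertices form a copy of $L$. So $\Delta(L)$ admits every variety containing $L$.

For the five-element modular lattice $M_3$, Taylor proved that $\Delta(M_3)$ has no distributive structure \cite[Proposition~7]{GB}, which settled his first question. Aten \cite{CA} gave such examples in every dimension $\geq2$. For the nonmodular lattice $N_5$, however, $\Delta(N_5)$ is homeomorphic to a distributive lattice \cite[\S3.2]{GB}. Bergman suggested some other complexes that might answer the second question, which as far as we know has remained open.

\subsection{The results}
What is wanted is a version of Bergman's construction from whose topology $L$ can be recovered.

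\begin{theorem}\label{T.main}
Every finite lattice $L$ is a sublattice of a topological lattice $X(L)$, whose underlying space is a contractible finite simplicial complex, with the following properties.

\textup{(i)} $X(L)$ generates the same variety as $L$.

\textup{(ii)} Under every modular topological lattice structure on the space $X(L)$, the subset $L$ is a sublattice, and carries either its original operations or their duals.

Hence $X(L)$ admits a variety $\W$ of modular lattices if and only if $L\in\W$ or $L^\op\in\W$.
\end{theorem}

Any nonmodular $L$ thus answers Taylor's second question. The subspace lattice of a finite non-Desarguesian plane gives a complex with a modular structure but no Arguesian one. In general, duality is the only obstacle to such separations.

\begin{corollary}\label{C.main}
Let $\V$ be a variety generated by finite lattices, and $\W$ a variety of modular lattices. Then every finite complex admitting $\V$ admits $\W$ if and only if $\V\subseteq\W$ or $\V\subseteq\W^\op$.
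\end{corollary}

\begin{proof}
If neither inclusion holds, choose finite $L_1,L_2\in\V$ with $L_1\notin\W$ and $L_2\notin\W^\op$, and use $X(L_1\times L_2)$. The other direction is clear.
\end{proof}

With a wider class of spaces, no hypothesis on either variety is needed.

\begin{theorem}\label{T.all}
For every variety $\V$ of lattices there is a connected Hausdorff space $X$ that admits precisely those varieties of lattices which contain $\V$ or $\V^\op$. If $\V$ is generated by finite lattices, $X$ can be taken compact. Both assertions remain true with ``separable metrizable'' in place of ``connected Hausdorff''.
\end{theorem}

For instance, some compact connected space has a lattice structure, but none satisfying a nontrivial identity.

Theorem~\ref{T.main} rests on the fact that local dimension is a supermodular function on a modular topological lattice (Theorem~\ref{T.super}). The complexes $X(L)$ have large dimension, so in \S\ref{S.three} we treat Bergman's three-dimensional candidates separately. In \S\ref{S.dist} we show that the topology of a complex decides whether a modular structure on it is distributive. We do not know whether Theorem~\ref{T.main} holds for nonmodular structures; this is discussed in \S\ref{S.open}.

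\subsection{Conventions and standard facts}

\begin{convention}
Topological lattices are nonempty and Hausdorff. A \emph{structure} on a space is a topological lattice structure with the given topology. A \emph{lattice continuum} is a compact connected metrizable topological lattice of finite covering dimension.
\end{convention}

We write $I=[0,1]$, and $\dn x$, $\up x$ for the principal ideal and filter generated by $x$. The \emph{breadth} $\br[a,b]$ of an interval is the supremum of the sizes of its join-irredundant subsets, the empty join being $a$. Meet-irredundant subsets give the same number. We use the following facts about modular lattices, and their duals (see \cite{GG}).

\begin{itemize}
\item[(M1)] The map $x\mapsto x\vee b$ is an isomorphism $[a\wedge b,a]\to[b,a\vee b]$.
\item[(M2)] If $a_1,\dots,a_k$ are \emph{independent over} $u$, i.e., each meets the join of the others in $u$, then $(x_i)\mapsto\bigvee x_i$ embeds $\prod[u,a_i]$ as a sublattice. An interval has breadth $\geq k$ if and only if it has a sublattice $\two^k$.
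\item[(M3)] An interval of finite length is complemented if and only if its top is a join of atoms. Its breadth then equals its length.
\end{itemize}

To attach a \emph{whisker} to a space at $p$ is to adjoin a copy of $I$ with one endpoint at $p$. Attaching a whisker at the top or bottom of a topological lattice $Z$ gives a sublattice of $Z\times I$. Conversely, we have the following from \cite[Proposition~13, Corollary~14]{GB}.

\begin{itemize}
\item[(W)] If a whisker is attached at $p$ to a connected space $Z$ with more than one point, then in every structure on the resulting space, $Z$ is either $\dn p$ or $\up p$.
\end{itemize}

\subsection{How the sections depend on one another}
Sections \ref{S.mark}, \ref{S.three} and \ref{S.dist} each use \S\ref{S.breadth}, and can be read in any order. The proof of Theorem~\ref{T.all} in \S\ref{S2.paths} needs only (W) and Lemma~\ref{L.marks}.

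\section{Breadth and dimension in modular lattices}\label{S.breadth}

\subsection{An inequality for breadth}
We begin with a purely algebraic result.

\begin{proposition}\label{P.br}
If $a\leq b$ and $c\leq d$ in a modular lattice $M$, then
\begin{equation}\label{d.br}
\br[a,b]+\br[c,d]\ \leq\ \br[a\wedge c,\,b\wedge d]+\br[a\vee c,\,b\vee d].
\end{equation}
In particular, for every $c\in M$,
\begin{equation}\label{d.br1}
\br[a,b]\ \leq\ \br[a\wedge c,\,b\wedge c]+\br[a\vee c,\,b\vee c].
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $[a,b]$ and $[c,d]$ are complemented and of finite length. Writing $\ell$ for length, (M1) gives
\[
\ell[a,b]=\ell[a\wedge c,b\wedge c]+\ell[a\vee c,b\vee c],\qquad
\ell[c,d]=\ell[b\wedge c,b\wedge d]+\ell[b\vee c,b\vee d].
\]
So the two sides of \eqref{d.br} are equal if breadth is replaced by length. Now $b\vee d$ is the join of $a\vee c$ with the atoms of $[a,b]$ and of $[c,d]$, and joining any one of these atoms to $a\vee c$ gives $a\vee c$ or a cover of it. Hence $[a\vee c,b\vee d]$ is complemented, and dually so is $[a\wedge c,b\wedge d]$. Thus \eqref{d.br} follows from (M3).

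In general, embed $M$ in its lattice of ideals $\widehat M$, which is modular. Let $x_1,\dots,x_k$ be join-irredundant in $[a,b]$, with join $b'$. Choose $J_i$ maximal among the ideals inside $\dn b'$ that contain $a$ and all $x_j$ with $j\neq i$, but omit $x_i$. The $J_i$ are covered by $b'$ in $\widehat M$, and their intersection $a'$ is irredundant. So $[a',b']$ is a complemented interval of length $k$ in $\widehat M$, lying between $a$ and $b$. Doing the same for $[c,d]$ and applying the first case, we get \eqref{d.br} with the right-hand side computed in $\widehat M$.

It remains to see that an interval $[p,q]$ of $M$ has no larger breadth in $\widehat M$. Given meet-irredundant ideals $J_1,\dots,J_r$ between $\dn p$ and $\dn q$, choose $z_i\in[p,q]$ lying in all the $J_j$ except $J_i$. Then the $z_i$ are join-irredundant in $[p,q]$.
\end{proof}

\subsection{Sublattices that cannot be enlarged}
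Let $X$ be a lattice continuum. Its order relation is closed, and each nonempty closed sublattice has a least and a greatest element. Each interval is a retract of $X$, hence connected. A maximal chain in a nontrivial interval is therefore compact and densely ordered, so it is an arc; we call such arcs \emph{monotone}. By compactness, if an interval lies in an open set, so do all intervals with nearby endpoints. In particular, an interval with both ends near a point $x$ lies entirely near $x$.

If $X$ is modular, an interval of breadth $\geq k$ contains a product of $k$ arcs by (M2). So
\begin{equation}\label{d.brdim}
\br[a,b]\leq\dim[a,b].
\end{equation}
Reverse inequalities were proved by Choe \cite{Choe} for distributive lattices, and by Lawson \cite{JL} much more generally. We give a direct argument for modular lattices, because it also yields a refinement needed in \S\ref{S.dist}.

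Let $T$ be the union of three arcs with one common endpoint. A \emph{$k$-book} is a copy of $T\times I^{k-1}$, and its \emph{spine} is the product of the branch point with the open cube. By invariance of domain, no neighborhood in a $k$-book of a point of its spine embeds in $\R^k$.

We also recall a standard computation. Let $a_0,a_1,a_2$ be the atoms of a sublattice $M_3$ of a modular lattice, with bottom $u$ and top $w$. For $x_1\in[u,a_1]$ put
\[
e=e(x_1)=(x_1\vee a_0)\wedge(x_1\vee a_2),\qquad x_0=e\wedge a_0,\qquad x_2=e\wedge a_2 .
\]
By (M1), $x_1\mapsto x_i$ is an isomorphism $[u,a_1]\to[u,a_i]$. The modular law gives $e\wedge a_1=x_1$, and $e=x_i\vee x_j$ whenever $i\neq j$. Hence the $x_i$ are the atoms of an $M_3$ in $[u,e]$ if $x_1>u$, and the $e\vee a_i$ are the atoms of an $M_3$ in $[e,w]$ if $x_1<a_1$.

\begin{lemma}\label{L.cube}
Let $X$ be a modular lattice continuum, $O\subseteq X$ an open set, and $Q$ either $\two^k$ $(k\geq0)$ or $M_3\times\two^{k-2}$ $(k\geq2)$. Suppose that some interval contained in $O$ has a sublattice isomorphic to $Q$, but none has one isomorphic to $Q\times\two$. Then $O$ has a nonempty open subset of dimension $\leq k$, which in the second case contains a $k$-book.
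\end{lemma}

\begin{proof}
Let $Q\subseteq[u,v]\subseteq O$, where $u,v$ are the bounds of $Q$. Let $a_1,\dots,a_k$ be independent atoms of $Q$, numbered in the second case so that $a_1,a_2$ and one more atom $a_0$ generate the factor $M_3$.

\emph{Step 1: each $[u,a_i]$ is a chain.} For an atom belonging to a factor $\two$, a copy of $\two^2$ in $[u,a_i]$ would give $Q\times\two$ by (M2). In the second case, suppose $y,z\in[u,a_1]$ are incomparable; it suffices to find $M_3\times\two$ in $[u,a_1\vee a_2]$. Put $e=e(y\wedge z)$. Passing to the copy of $M_3$ with bottom $e$, and replacing $y,z$ by $y\vee e,z\vee e$, we may assume $y\wedge z=u$. Then $e(y)\wedge z=u$, so $[u,e(y)]\times[u,z]$ is embedded, and it contains $M_3\times\two$.

We can thus parametrize $[u,a_i]$ as a monotone arc $a_i(t)$, $t\in I$. In the second case we let $a_0(t),a_1(t),a_2(t)$ correspond under the isomorphisms above. Put $p(t)=a_1(t)\vee\dots\vee a_k(t)$ and $p=p(1/2)$. Both $[u,p(1/3)]$ and $[p(2/3),v]$ contain copies of $Q$.

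\emph{Step 2: $[u,v]$ is a neighborhood of $p$ in $X$.} Let $m_i=\bigvee_{j\geq1,\,j\neq i}a_j$, so that $[m_i,v]$ is a chain. For $w\in[u,v]$ near $p$ we have $w\wedge a_i\geq a_i(1/3)$ and $w\vee m_i\leq a_i(2/3)\vee m_i$ for all $i$. Hence $p(1/3)\leq w\leq p(2/3)$.

Now let $x\in X$ be near $p$, and take $w=(x\vee u)\wedge v$. Then $[w,v]$ contains a copy of $Q$, and $[w,v]\times[w,x\vee u]$ embeds in $[u,v\vee x]\subseteq O$. So the second factor is trivial, that is, $x\leq v$. Dually, $x\geq u$.

\emph{Step 3: $\dim[u,v]\leq k$.} Put $c_0=u$ and $c_i=a_1\vee\dots\vee a_i$. The map $x\mapsto((x\wedge c_i)\vee c_{i-1})_i$ sends $[u,v]$ into the product of the $k$ arcs $[c_{i-1},c_i]$. A map of compact metric spaces with totally disconnected fibers cannot lower dimension \cite[Chapter~VI]{HW}. So it suffices to show that a connected subset $S$ of a fiber is a point.

We show by induction that $x\wedge c_i$ is constant on $S$. The elements of the connected set $S'=\{x\wedge c_i\mid x\in S\}$ have a common meet $m$ and a common join $m'$ with $c=c_{i-1}$. For each $y\in S'$, joining with $c$ maps $[m,y]$ isomorphically onto the chain $[c,m']$. Therefore $\rho(x,y)=(x\wedge y)\vee c$ satisfies
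\[
\rho(x,z)\geq\min(\rho(x,y),\rho(y,z))\qquad(x,y,z\in S'),
\]
and $\rho(x,y)=m'$ exactly when $x=y$. For $c\leq t<m'$, the condition $\rho(x,y)>t$ is thus an equivalence relation with open classes, so it holds for all pairs. Hence $\rho$ is constantly $m'$, and $S'$ is a point.

The interior of $[u,v]$ is the required open set. In the second case, consider the three triangles $\{a_i(s)\vee a_j(t)\mid s\geq t\}$, for $i=0,1,2$. Here $j$ is either of the other two indices, and the choice does not affect the element. Taking meets with $a_0,a_1,a_2$ shows that the triangles are embedded and intersect only along $s=t$. The product of their union with $\prod_{i\geq3}[u,a_i]$ is embedded in $[u,v]$, and a neighborhood of $p$ in this product is a $k$-book.
\end{proof}

\subsection{Local dimension is supermodular}
For $x$ in a modular lattice continuum, let $\delta(x)$ be the largest $k$ such that every neighborhood of $x$ contains an interval of breadth $\geq k$.

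\begin{theorem}\label{T.super}
Let $X$ be a modular lattice continuum.

\textup{(i)} If $x$ has a neighborhood of dimension $\leq d$, then $\delta(x)\leq d$.

\textup{(ii)} Let $O$ be a nonempty open set, all of whose nonempty open subsets have dimension $\geq d$. Then $O$ contains an interval of breadth $\geq d$, and $\delta\geq d$ on the closure of $O$.

\textup{(iii)} For all $x,y\in X$,
\begin{equation}\label{d.super}
\delta(x)+\delta(y)\ \leq\ \delta(x\wedge y)+\delta(x\vee y).
\end{equation}

If $X$ is a finite complex, $\delta(x)$ is the largest dimension of a simplex containing $x$.
\end{theorem}

\begin{proof}
Part (i) follows from \eqref{d.brdim}. For the first assertion of (ii), apply Lemma~\ref{L.cube} to the largest $\two^k$ occurring in an interval inside $O$. The second follows by applying the first to open subsets of $O$. For (iii), apply \eqref{d.br} to small intervals of breadths $\delta(x)$ and $\delta(y)$ near $x$ and $y$. The last sentence follows from (i) and (ii).
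\end{proof}

\section{Marking ideals and filters}\label{S.mark}

\subsection{What marks tell us}
Our plan is to attach extra pieces to a lattice along some of its ideals and filters, so that these subsets can be recognized in any other structure. The next lemma shows that this is enough.

\begin{lemma}\label{L.marks}
Let $Z$ be a lattice with bounds $0\neq1$, and let $\{0,1\}\subseteq S\subseteq Z$. Suppose that under a second lattice structure $\wedge',\vee'$ on the set $Z$, each of the sets $\up a$ and $\dn a$ $(a\in S)$ is an ideal or a filter. Then, after possibly dualizing the second structure, $a\vee'b=a\vee b$ whenever $a,b,a\vee b\in S$, and likewise for meets.
\end{lemma}

\begin{proof}
Each of $\{0\}$ and $\{1\}$ is an ideal or a filter of the second structure, so we may assume that $0$ is its least element and $1$ its greatest. Then every $\up a$ is a filter of it, and every $\dn a$ an ideal. If $x\in\up a$, then $x\wedge'a\in\up a\cap\dn a=\{a\}$. So $\up a$ is the principal filter generated by $a$ in the second structure as well. The claim for joins follows from $\up a\cap\up b=\up(a\vee b)$. Meets are dual.
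\end{proof}

\subsection{Marking by dimension}
The construction below is of the same kind as the gluings in \cite[\S3.3]{GB}. We make $Z$ a narrow neck between two regions of much higher dimension, which will force it to be an interval. We record the filter $F$ by a further jump in dimension on one side.

Call a lattice continuum \emph{polyhedral} if it is a compact polyhedron in some $\R^r$, ordered coordinatewise. Its principal ideals and filters are then subpolyhedra.

\begin{proposition}\label{P.mark}
Let $Z$ be a nontrivial lattice continuum, and $F$ a principal filter or principal ideal of $Z$. There is a lattice continuum $Z^*$, containing $Z$ as a sublattice and generating the same variety, with the following property. In every modular structure on $Z^*$, the set $Z$ is an interval, and $F$ is an ideal or a filter of that interval. If $Z$ is polyhedral, so is $Z^*$.
\end{proposition}

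\begin{proof}
By symmetry we may assume that $F$ is a filter. Let $n=\dim Z$, and put
\[
K=2n+1,\qquad N=K+3n+1,\qquad m=N+K+n,\qquad R=2m+1.
\]
Regard $I^N\subseteq I^{N+K}\subseteq\R^R$ by appending zeros, and define subsets of $Z\times\R^R$ by
\[
P=Z\times[-1,0]^R,\qquad U=(Z\times I^N)\cup(F\times I^{N+K}),\qquad X=P\cup U .
\]
We identify $P\cap U=Z\times\{0\}$ with $Z$. The set $[-1,0]^R\cup I^{N+K}$ is a sublattice of $\R^R$. Inside its product with $Z$, the set $X$ consists of those $(z,t)$ such that $z\in F$ whenever one of $t_{N+1},\dots,t_{N+K}$ is positive. Since $F$ is a filter, $X$ is a sublattice. Let $Z^*$ be $X$ with a whisker attached at its top. It is a sublattice of $Z\times\R^{R+1}$, so it generates the same variety as $Z$, and it is polyhedral if $Z$ is.

From now on, all lattice notation refers to a given modular structure on $Z^*$. Put $U^\circ=U-Z=X-P$. This set is connected, open in $X$ and dense in $U$. By (W), after dualizing if necessary, $X$ is an ideal of $Z^*$ whose greatest element lies in $U^\circ$. We work in $X$. Note that $\dim U\leq m$, and that Theorem~\ref{T.super} gives
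\[
R\leq\delta\leq R+n\ \text{ on }P,\qquad \delta\leq m\ \text{ on }U^\circ.
\]

\emph{Step 1: $P$ is a principal ideal.} For $x,y\in P$, \eqref{d.super} shows that $\delta(x\wedge y)$ and $\delta(x\vee y)$ are at least $R-n>m$. So $P$ is a closed sublattice. Let $v$ be its greatest element.

The set $U^\circ\cap\dn v$ is closed in $U^\circ$, and we claim it is also open. Let $y$ belong to it, and let $y'$ be near $y$. Then $y'\wedge v\in U^\circ$, so $\delta(y'\vee v)\geq R-m>m$ by \eqref{d.super}. Hence $y'\vee v\in P$, and $y'\leq v$, as claimed. This set omits the greatest element of $X$, so it is empty. Thus $P=\dn v$.

\emph{Step 2: $U$ is a principal filter.} By Step 1, $U^\circ$ is an upset, hence so is its closure $U$. For $x\in U^\circ$, the connected set $[x\wedge v,x]$ meets $P$ only in $x\wedge v$. That point therefore lies in the closure of $U^\circ$, so $x\wedge v\in Z$.

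Let $x\in U$. By Theorem~\ref{T.super}(ii) there are intervals $[a,b]\subseteq U^\circ$ of breadth $\geq N$ arbitrarily near $x$. The interval $[a\wedge v,b\wedge v]$ lies in $P\cap U=Z$, so its breadth is at most $n$. By (M1) and \eqref{d.br1},
\[
\br[b\wedge v,b]=\br[v,b\vee v]\geq\br[a\vee v,b\vee v]\geq N-n .
\]
Choose $b'$ in the same way near a second point $x'\in U$, and apply \eqref{d.br} to $[b\wedge v,b]$ and $[b'\wedge v,b']$. The interval formed from the joins lies in $U$, so
\[
\br[b\wedge b'\wedge v,\ b\wedge b']\ \geq\ 2(N-n)-m\ =\ 1 .
\]
Thus $b\wedge b'\not\leq v$, so $b\wedge b'\in U$. Letting $b\to x$ and $b'\to x'$ gives $x\wedge x'\in U$. Hence $U$ is a closed filter, so a principal one, and $Z=P\cap U$ is an interval.

\emph{Step 3: $F$ is a filter of $Z$.} Let $\delta_U$ be the function $\delta$ of the lattice continuum $U$. It is at most $m$ everywhere. By Theorem~\ref{T.super},
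\[
\delta_U\geq N+K\ \text{ on }F,\qquad \delta_U\leq N+n\ \text{ on }Z-F .
\]
Since $K>2n$, a point of $Z$ at which $\delta_U\geq N+K-n$ must lie in $F$.

If $z,z'\in F$, then \eqref{d.super} gives $\delta_U(z\wedge z')\geq2(N+K)-m=N+K-n$, so $z\wedge z'\in F$. Finally, let $z\in F$ and $z\leq z'\in Z$. Take intervals $[a,b]\subseteq U$ of breadth $\geq N+K$ arbitrarily near $z$. As $[a\wedge z',b\wedge z']\subseteq Z$, \eqref{d.br1} gives $\br[a\vee z',b\vee z']\geq N+K-n$. These last intervals are arbitrarily near $z'$, so $z'\in F$.
\end{proof}

Repeating the construction gives a result that applies to every lattice continuum.

\begin{theorem}\label{T.cont}
Let $Z$ be a lattice continuum and $S$ a finite subset. There is a lattice continuum $X$, containing $Z$ as a sublattice and generating the same variety, such that every modular structure on $X$, or its dual, agrees with the original structure on all meets and joins of pairs from $S$. If $Z$ is polyhedral, so is $X$.
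\end{theorem}

\begin{proof}
We may assume $Z$ nontrivial. Let $S'$ consist of $S$, the meets and joins of pairs from $S$, and the bounds of $Z$. List the sets $\up a$ and $\dn a$ $(a\in S')$ as $F_1,\dots,F_r$. Put $Z_0=Z$. Obtain $Z_i$ by applying Proposition~\ref{P.mark} to $Z_{i-1}$ and to the filter or ideal $F_i'$ of $Z_{i-1}$ generated by $F_i$. Let $X=Z_r$.

Given a modular structure on $X$, descending induction shows that each $Z_{i-1}$ is an interval of $Z_i$, in which $F_i'$ is an ideal or a filter. So $Z$ is a sublattice, in which each $F_i=F_i'\cap Z$ is an ideal or a filter. Now apply Lemma~\ref{L.marks}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}]
Apply Theorem~\ref{T.cont} to the polyhedral lattice $Z=\Delta(L)$ and its vertex set $S=L$. The resulting complex is contractible by the homotopy $x\mapsto x\vee\gamma(t)$, where $\gamma$ is a path from its least to its greatest element. The last sentence of the theorem follows from (i) and (ii).
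\end{proof}

\subsection{Marking by path components}\label{S2.paths}
Once we leave finite complexes, there is a simpler way to mark a subset, which does not require modularity. We make the subset a limit of path components. (Spaces with prescribed continuous operations have been studied extensively; see Sichler and Trnkov\'a \cite{ST}. We do not use those methods.)

\begin{proof}[Proof of Theorem~\ref{T.all}]
We may assume $\V$ nontrivial. Choose finitely generated lattices $L_1,L_2,\dots$ that generate $\V$, taking them finite if possible. If $L_i$ is finite, let $Z_i=\Delta(L_i)$. Otherwise let $Z_i$ be the lattice of step functions $I\to L_i$, the distance between two functions being the measure of the set where they differ. This is a contractible separable metric topological lattice and a subdirect power of $L_i$; see \cite[Lemma~22]{GB}, with $c$ constant.

Put $Z=\prod Z_i$. Let $S\subseteq\prod L_i$ consist of the sequences that are eventually $0$ or eventually $1$. This is a countable sublattice generating $\V$. Attach whiskers at the top and bottom of $Z$, and call the result $Z'$. Let $(F_j)$ list the principal filters and ideals of $Z'$ generated by elements of $S$.

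Let $C$ be a compact chain, with the order topology, which contains no arc and whose least element $0$ is not isolated. For the metrizable version take $C=\{0\}\cup\{1/k\mid k\geq1\}$. For the connected version take $I^\omega$ with the lexicographic order. This chain is compact and connected, and it contains no arc because each nontrivial interval has uncountably many disjoint open subintervals. Put $C_j=C$ if $F_j$ is listed as a filter, and $C_j=C^\op$ otherwise. Define
\[
X=\Bigl\{(z,t)\in Z'\times\prod\nolimits_jC_j\ \Bigm|\ z\in F_j\text{ whenever }t_j\neq0\Bigr\}.
\]
This is a closed sublattice, so it lies in $\V$. It is compact if $Z$ is, and separable metrizable if $C$ is. If $C$ is connected, so is $X$, since each $(z,t)$ can be joined to $(z,0)$ by a product of intervals of $C$. Clearly $X$ admits every variety containing $\V$ or $\V^\op$.

In any topological lattice, the path components are convex sublattices. Indeed, if $\gamma$ is a path from $x$ to $y$, then $\gamma\vee x$ and $\gamma\wedge x$ join $x$ to $x\vee y$ and $x\wedge y$; and if $x\leq z\leq y$, then $(\gamma\vee x)\wedge z$ joins $x$ to $z$. Now paths in $X$ have $t$ constant. So $Z'=Z'\times\{0\}$ is a path component. So is $F_j\times\{\tau_j\}$ for each $\tau\in C-\{0\}$, where $\tau_j$ has $\tau$ in position $j$ and $0$ elsewhere.

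Consider an arbitrary structure on $X$. Suppose that $x,y\in F_j$, and that $x\wedge y\leq z\leq x\vee y$ in this structure. Writing $x_\tau=(x,\tau_j)$ and $y_\tau=(y,\tau_j)$, we have
\[
(z\vee(x_\tau\wedge y_\tau))\wedge(x_\tau\vee y_\tau)\in F_j\times\{\tau_j\}.
\]
These elements tend to $z$ as $\tau\to0$, so $z\in F_j$. Thus each $F_j$ is a convex sublattice of $Z'$.

Applying (W) twice shows that $Z$ is an interval whose endpoints are its original bounds, in some order. Each $F_j\cap Z$ is a convex sublattice of $Z$ containing one of these, hence is an ideal or a filter. By Lemma~\ref{L.marks}, the given structure contains $S$ or $S^\op$. So any variety in which it lies contains $\V$ or $\V^\op$.
\end{proof}

\section{Examples of dimension three}\label{S.three}

\subsection{One whisker is enough}
The complex $\Delta(N_5)$ is a tetrahedron and a triangle joined along an edge $E$, whose endpoints are the bounds of the lattice. In \cite[\S3.4]{GB}, Bergman suggested attaching a whisker at one of them.

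\begin{theorem}\label{T.whisker}
The complex obtained from $\Delta(N_5)$ by attaching a whisker at an endpoint of $E$ admits the variety generated by $N_5$, but has no modular structure.
\end{theorem}

\begin{proof}
The first assertion is clear. If the second fails, (W) gives a modular structure on $\Delta(N_5)$ whose least element $o$ is an endpoint of $E$. Let $B$ be the tetrahedron and $C$ its complement, a connected open set. Then $\delta=3$ on $B$ and $\delta=2$ on $C$. By \eqref{d.super}, $B$ is a sublattice, and
\begin{equation}\label{d.BC}
\text{for $p\in B$ and $y\in C$, at least one of $p\wedge y$, $p\vee y$ lies in $B$.}
\end{equation}

Let $v$ be the greatest element of $B$. The set $C\cap\dn v$ is closed in $C$. It is open, since for $y'$ near one of its points we have $y'\wedge v\in C$, and hence $y'\vee v\in B$. If $x\in B-E$, then
\begin{equation}\label{d.near}
y\vee x\in B\quad\text{for all $y\in C$ sufficiently near $o$,}
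\end{equation}
so the set is nonempty. Thus $C\subseteq\dn v$. Each $y\in C$ therefore has a greatest lower bound $d(y)$ and a least upper bound $u(y)$ in $B$. Both lie in $E$, since the connected sets $[d(y),y]$ and $[y,u(y)]$ meet $B$ in only one point each.

The map $d$ is continuous. Indeed, let $y_k\to y$ in $C$. Since $d(y)\vee y_k\to y$, \eqref{d.BC} gives $d(y)\wedge y_k\in B$ for large $k$, so $d(y)\wedge y_k\leq d(y_k)$. Every limit point of the $d(y_k)$ is thus $\geq d(y)$. It also lies in $B\cap\dn y$, so it equals $d(y)$. Dually, $u$ is continuous.

Next let $p=d(y)$. Choose $y_1$ with $p\leq y_1<y$ and $[y_1,y]\subseteq C$. For $b\in B\cap\up p$ near $p$ we have $[y_1,b\vee y]\subseteq C$. So $b\wedge y\in B$ by \eqref{d.BC}, and hence $b\wedge y=p$. Applying \eqref{d.br} to $[p,b]$ and $[y_1,y]$ gives $\br[p,b]\leq1$. Dually, if $p\in u(C)$, then $\br[a,p]\leq1$ for $a\in B\cap\dn p$ near $p$.

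On the other hand, arbitrarily near any $p\in B$ there are intervals $[a,b]\subseteq B$ of breadth $3$. For these, \eqref{d.br1} gives
\[
3\leq\br[a\wedge p,p]+\br[p,b\vee p].
\]
So $d(C)\cap u(C)=\emptyset$, and $o\notin d(C)$. Clearly also $o\notin u(C)$.

As $y\to o$ in $C$ we have $d(y)\to o$. Also $u(y)\to o$, because $x$ in \eqref{d.near} can be arbitrarily near $o$. Thus $d(C)$ and $u(C)$ are disjoint connected subsets of $E-\{o\}$, both accumulating at the endpoint $o$ of the arc $E$. This is impossible.
\end{proof}

\subsection{Three pages are enough}
The candidates in \cite[\S3.2]{GB} are the order complexes of three nonmodular lattices, each consisting of three chains with common bounds. The smallest of these lattices has six elements. The next result covers all of them.

\begin{theorem}\label{T.pages}
Let $L$ be a finite lattice such that the poset $L-\{0,1\}$ has at least three connected components. Then $\Delta(L)$ has a modular structure if and only if $L-\{0,1\}$ is an antichain.
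\end{theorem}

\begin{proof}
If $L-\{0,1\}$ is an antichain, then $L$ is modular, and so is $\Delta(L)$. For the converse, write $X=\Delta(L)$ as the join $E*K$ of the edge $E=\Delta(\{0,1\})$ with $K=\Delta(L-\{0,1\})$. Call the components $U_1,\dots,U_m$ of $X-E$ \emph{pages}. Here $m\geq3$, and each page has $E$ in its closure.

If $\alpha$ is a point or a closed arc in the interior of $E$, then $X-\alpha$ deformation retracts onto the suspension $\partial E*K$. So for an interior point $p$ of $E$, the group $H_1(X-p)$ has rank $m-1$. Moreover, any two pages together with $E$ contain loops arbitrarily near $p$ that are nonzero in this group.

Suppose $X$ has a modular structure, to which all lattice notation will now refer.

\emph{Step 1: $E$ is a chain.} Fix $p$ in the interior of $E$, and a monotone arc $\gamma$ from the least to the greatest element of $X$ through $p$. The open sets $G=X-\dn p$ and $H=X-\up p$ cover $X-p$. Each is empty or contractible, by joining or meeting with $\gamma(t)$. As $H_1(X-p)\neq0$, neither is empty, and the Mayer--Vietoris sequence gives $H_1(X-p)\cong\widetilde H_0(J)$, where $J=G\cap H$ is the set of points incomparable with $p$. So $J$ has $m$ components. Since $J$ is order-convex, comparable points of $J$ lie in the same component.

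Let $C$ be a component of $J$. Choose $x,y$ in two other components, and form a loop $\lambda$ from monotone arcs joining the bounds of $X$ through $x$ and through $y$. It misses $C$ and $p$. Its Mayer--Vietoris boundary is $\pm([x]-[y])$, so it is nonzero in $H_1(X-p)$. By the description of $X-\alpha$, it is nonzero in $H_1(X-q)$ for all $q\in E$ near $p$.

But $X-C$ is contractible by the homotopy $z\mapsto z\vee\gamma(t)$. Indeed, if $z\vee\gamma(t)\in C$, then $\gamma(t)<p$, so $z\in J$, and so $z\in C$. Hence $q\notin C$ for $q\in E$ near $p$. This holds for each component $C$, so all points of $E$ near $p$ are comparable with $p$. By connectedness, each of the two sides of $p$ in $E$ is, near $p$, entirely above or entirely below $p$.

Suppose both sides are above $p$. If $x,y\in H$ are near $p$, the connected set $[x\wedge y,x]\cup[x\wedge y,y]$ lies in $H$ and near $p$, so it misses $E$. Thus near $p$ the set $H$ lies in a single page. A small loop through two other pages then lies in $\up p-\{p\}\subseteq G$, so it is zero in $H_1(X-p)$, a contradiction. Dually, the two sides are not both below $p$.

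Now let $\alpha$ be the arc between two interior points $p,q$ of $E$. No interior point of $\alpha$ is maximal or minimal in $\alpha$. If the points of $\alpha$ near $p$ are above $p$, then $q$ is the only maximal element of the compact poset $\alpha$, so $p<q$. Otherwise, dually, $q<p$. Hence $E$ is a chain.

\emph{Step 2: if $p<e$ in $E$, then $\dn e$ is a neighborhood of $p$ in $X$; and dually.} We first observe that
\begin{equation}\label{d.sep}
\text{if $f\in E$, and $x,y\not\leq f$ lie in different pages, then $x\vee y\geq f$.}
\end{equation}
For otherwise $[x,x\vee y]\cup[y,x\vee y]$ would be a connected set of points incomparable with $f$, hence missing $E$. For a point $y\notin E$ below some element of $E$, let $u(y)$ be the least such element.

Suppose $x_k\to p$ with $x_k\not\leq e$. We may assume that all $x_k$ lie in $U_1$. Let $y\in[p,e]$ lie in another page. For $f<u(y)$ in $E$, \eqref{d.sep} gives $x_k\vee y\geq f$, so $y\geq f$. Letting $f\to u(y)$ gives $y=u(y)$, which is absurd. Thus $U_2$ and $U_3$ miss $[p,e]$.

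Take $e'\in E$ with $p<e'<e$. If both $U_2$ and $U_3$ had points $\not\geq p$ arbitrarily near $e'$, the dual of \eqref{d.sep} would give $e'\leq p$. So one of them contains a sequence $y_k\to e'$ with $y_k\geq p$, and therefore $y_k\not\leq e$. Then $x_k\vee y_k\geq e$ by \eqref{d.sep}, and in the limit $e'\geq e$. This contradiction proves the claim.

\emph{Step 3: $\dim X=2$.} Suppose that $U_1$ contains the interior of a maximal simplex $\sigma$ of dimension $\geq3$. Note that $E\subseteq\sigma$. Fix an interior point $p$ of $E$. The connected set $U_2$ has $E$ in its closure, so it contains some $y$ incomparable with $p$. Choose $e_0<p<e_1$ in $E$, both incomparable with $y$. By Step 2 and Theorem~\ref{T.super}(ii), there is an interval $[a,b]\subseteq U_1\cap[e_0,e_1]$ of breadth $\geq3$.

For $x\in[a,b]$, \eqref{d.sep} gives $x\vee y\geq f$ for all $f<u(x)$ in $E$. Hence $x\vee y=u(x)\vee y$. These elements form a chain, and by modularity they fill $[a\vee y,b\vee y]$. Dually, $[a\wedge y,b\wedge y]$ is a chain. Now \eqref{d.br1} gives $\br[a,b]\leq2$, a contradiction. So $K$ is discrete.
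\end{proof}

\subsection{There are no examples of smaller dimension}
The following is essentially due to Edmondson \cite{DE}. We include a short proof.

\begin{proposition}
Every lattice continuum of dimension $\leq2$ is modular.
\end{proposition}

\begin{proof}
Suppose $a<b$ and $c$ generate a copy of $N_5$, with bounds $0$ and $1$. Choose $s_1\in(0,c]$ near $0$ and $t_1\in[c,1)$ near $1$. Let $x,s,t$ range over monotone arcs from $a$ to $b$, from $0$ to $s_1$, and from $t_1$ to $1$ respectively. Then $\phi=(x\wedge t)\vee s$ is a continuous map on a $3$-cube.

Opposite faces have disjoint images. Indeed, $\phi$ is near $a$ when $x=a$, and near $b$ when $x=b$. Next, $\phi\wedge c=0$ when $s=0$, while $\phi\wedge c\geq s_1$ when $s=s_1$. Finally, $\phi\vee c=1$ when $t=1$, while $\phi\vee c\leq t_1$ when $t=t_1$.

In a compact metric space of dimension $\leq2$, any three pairs of disjoint closed sets can be separated by three closed sets with empty intersection. For the pairs of opposite faces of a $3$-cube this is impossible \cite[Chapters~III, IV]{HW}. Taking inverse images under $\phi$ gives a contradiction.
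\end{proof}

\section{When a modular structure is distributive}\label{S.dist}

The examples of Taylor and Aten contain books of top dimension. It turns out that books account for every failure of distributivity in a modular lattice on a complex.

\begin{theorem}\label{T.dist}
A modular structure on a connected finite simplicial complex $X$ is distributive if and only if no simplex of $X$ has as its link a discrete set of three or more points. In particular, either all modular structures on $X$ are distributive, or none is.
\end{theorem}

\begin{proof}
A nondistributive modular structure contains $M_3$. By \eqref{d.brdim} there is a largest $k$ for which it contains $M_3\times\two^{k-2}$. Lemma~\ref{L.cube} then gives an open set $O$ of dimension $\leq k$ containing a $k$-book. The spine cannot lie in the $(k{-}2)$-skeleton, so one of its points lies in the interior of a simplex $\sigma$ of dimension $\geq k-1$. Every simplex containing $\sigma$ meets $O$, so has dimension $\leq k$. No neighborhood of our point embeds in $\R^k$. Hence $\sigma$ has dimension $k-1$ and is a face of at least three $k$-simplices.

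Conversely, let $p$ be interior to a $(k{-}1)$-simplex with such a link. Since the breadth is finite, every finite join of points near $p$ is a join of boundedly many of them, and so is near $p$. The same holds for meets. By compactness, a small neighborhood of $p$ thus has an upper and a lower bound near $p$. So $p$ has a neighborhood $J$ which is an interval contained in the open star of the simplex.

Now $J$ is a $k$-dimensional lattice continuum in which the points of local dimension $k$ have nonempty interior. By \cite[Proposition~7]{GB}, such a lattice embeds topologically in $\R^k$ if it is distributive. But $J$ contains a $k$-book.
\end{proof}

Bergman asked in \cite[\S4.2]{GB} whether a modular topological lattice homeomorphic to an $n$-cell must be distributive. This was known for $n\leq3$, by work of Anderson \cite{LA} and of Gierz and Stralka \cite{GS}.

\begin{corollary}
Every modular structure on a compact connected topological $n$-manifold, with or without boundary, is distributive.
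\end{corollary}

\begin{proof}
Otherwise Lemma~\ref{L.cube} gives, as above, a nonempty open set of dimension $\leq k$ containing a $k$-book. Then $n\leq k$, so a neighborhood of a point of the spine embeds in $\R^k$, which is impossible.
\end{proof}

\section{The remaining case}\label{S.open}

Theorems \ref{T.main} and \ref{T.all} leave open the case of finite complexes and nonmodular varieties $\W$. Our method does not extend to it. Local dimension is not supermodular on $\Delta(N_5)$, as one sees by taking the midpoint of $E$ and the third vertex of the triangle, and this lattice lies in every nonmodular variety. Order complexes alone cannot settle the matter either.

\begin{proposition}
There is a proper variety of lattices that is admitted by $\Delta(L)$ for every finite lattice $L$.
\end{proposition}

\begin{proof}
For $L$ nontrivial, let $L'$ be the set of chains of $L-\{0,1\}$, including the empty chain, ordered by inclusion and with a greatest element adjoined. This is a lattice, and the order complex of its proper part is the barycentric subdivision of $\Delta(L-\{0,1\})$. So $\Delta(L')$ is homeomorphic to $\Delta(L)$.

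Every proper principal ideal of $L'$ is Boolean. Hence $L'$ satisfies the sentence
\[
(\forall\,w,x,y,z)\qquad w\leq x\vee y\vee z\quad\text{or}\quad x\wedge(y\vee z)=(x\wedge y)\vee(x\wedge z).
\]
This sentence is preserved by ultraproducts, sublattices and homomorphic images. By J\'onsson's Lemma \cite{BJ}, it therefore holds in every subdirectly irreducible member of the variety generated by all the $L'$. It fails in the simple lattice of subspaces of $\mathbb F_2^3$, so that variety is proper.
\end{proof}

\begin{question}
Does Theorem~\ref{T.main} remain true if the word ``modular'' is deleted? At the other extreme, is there a proper variety of lattices that is admitted by every finite complex having a lattice structure?
\end{question}

\end{document}
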